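\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\W}{{\bf W}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bu}{{\bf u}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Minimizers of the landscape functional localize eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
David, Filoche, Jerison, and Mayboroda proposed a free boundary problem with many phases as a way to find the regions where the eigenfunctions of a Schr\"odinger operator live. We prove that it finds them. For any bounded nonnegative potential, if the operator can be decoupled into pieces of a given volume, then the minimizers decouple it too, with a controlled loss of accuracy. For a Bernoulli potential in a cube of side $L$ in $\R^n$, and a volume exponent below $1+2/n$, almost all of the first $L^\kappa$ eigenfunctions, $\kappa<n$, are close to ground states of distinct cells; all of them are when $\kappa<n/2$. This fails for exponents above $1+2/n$. We also prove that the lowest eigenvalues of the Bernoulli model obey Poisson statistics.

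\medskip\noindent{\bf R\'esum\'e en fran\c cais.}
On montre que les minimiseurs de la fonctionnelle de David, Filoche, Jerison et Mayboroda localisent bien les fonctions propres. Pour un potentiel positif born\'e, ils d\'ecouplent l'op\'erateur d\`es qu'un assez bon d\'ecouplage existe. Pour un potentiel de Bernoulli, les premi\`eres fonctions propres sont proches des \'etats fondamentaux de cellules distinctes, et le bas du spectre suit une statistique de Poisson.

\medskip\noindent{\bf Key words/Mots cl\'es.}
Localization landscape; free boundary problem; Bernoulli potential; Poisson statistics.

\medskip\noindent AMS classification: 35P15, 35R35, 82B44.

\tableofcontents

\section{Introduction}\label{intro}

This paper is about the question that motivated \cite{DFJM} and was left open there: do the minimizers of their functional tell us where the eigenfunctions of a Schr\"odinger operator are localized?

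Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, let $V\ge0$ be bounded, and consider $\cL=-\Delta+V$ with Dirichlet conditions. Denote its eigenvalues by $\lambda_1\le\lambda_2\le\dots$, with orthonormal eigenfunctions $\varphi_k$. The landscape of Filoche and Mayboroda \cite{FM} is the solution $w$ of $\cL w=1$ that vanishes outside $\Omega$. The idea of \cite{DFJM} is to cut $\Omega$ where $w$ is small, and to let a variational problem choose the cuts.

\begin{defi}
For a bounded measurable set $A$, let $H(A)$ be the space of functions in $W^{1,2}(\R^n)$ that vanish almost everywhere outside $A$. A pair $(\bu,\W)$ is admissible if $\W=(W_1,\dots,W_N)$ consists of disjoint measurable subsets of $\Omega$, called cells, and $\bu=(u_1,\dots,u_N)$ with $u_i\in H(W_i)$.
\end{defi}

Set $Q(f,g)=\int\nabla f\cdot\nabla g+Vfg$ and $Q(f)=Q(f,f)$. The functional is
\begin{equation}\label{J}
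J(\bu,\W)=\sum_{i=1}^N\Big[Q(u_i)-2\int u_i\Big]+\sum_{i=1}^N\Big[a|W_i|+b|W_i|^{1+\alpha}\Big],
\end{equation}
with $b,\alpha>0$. We allow any $a\in\R$. A positive $a$ favors a black zone that belongs to no cell, and a negative $a$ favors partitions of $\Omega$.

Minimizers exist by Theorem 3.1 of \cite{DFJM}. That paper studies their regularity, a subject pursued for instance in \cite{DSV} and, for related partition problems, in \cite{FST}. For the connection with eigenfunctions it offers numerical evidence only. Later rigorous work on the landscape, in particular \cite{ADFJM} and \cite{DFM}, uses the effective potential $1/w$ and does not concern the minimizers.

We first need to say what a good decomposition is. Let $G_Af$ be the function $u\in H(A)$ such that $Q(u,g)=\int fg$ for all $g\in H(A)$, and let $1/\lambda_k(A)$ be the $k$-th largest eigenvalue of $G_A$. For a family $\bP=(P_j)$ of disjoint sets, put $G_\bP=\sum_jG_{P_j}$ and define $\lambda_k(\bP)$ in the same way. The \emph{decoupling error} of a family of subsets of $\Omega$ is the operator norm on $L^2$
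\begin{equation}
e(\bP)=\|G_\Omega-G_\bP\|.
\end{equation}
It controls all the eigenvalues and eigenfunctions. By the min-max principle,
\begin{equation}\label{eig}
0\le\frac1{\lambda_k}-\frac1{\lambda_k(\bP)}\le e(\bP)\quad\text{for all }k,
\end{equation}
and since $\varphi_k-\lambda_kG_\bP\varphi_k=\lambda_k(G_\Omega-G_\bP)\varphi_k$,
\begin{equation}\label{quasi}
\int_{\Omega\sm\bigcup P_j}\varphi_k^2+\sum_j\big\|(\lambda_kG_{P_j}-1)(\one_{P_j}\varphi_k)\big\|_2^2\le\lambda_k^2\,e(\bP)^2 .
\end{equation}
So when $\lambda_ke(\bP)$ is small, $\varphi_k$ avoids the black zone and splits into approximate eigenfunctions of the pieces. We would like both $e(\W)$ and the cells to be small.

Here is how the paper is organized, and what we prove.

In Section \ref{energy} we observe that the first sum in \eqref{J} is, up to an additive constant, the integral of $(G_\Omega-G_\W)1$, and that this integral controls $e(\W)$. In Section \ref{cut} we localize this estimate with two competitors. The result, Theorem \ref{tcut}, bounds $e(\W)$ and the volumes of the cells in terms of the volumes of the components of $\{w>t\}$.

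Section \ref{converse} contains the main deterministic result, Theorem \ref{tconv}. The results of \cite{FM} and \cite{ADFJM} say that valleys of the landscape decouple the operator. We prove a converse. If \emph{any} family of sets of volume at most $m$ has error at most $\tau\|w\|_\infty$, then the components of $\{w>t\}$, for $t=C\tau^\theta\|w\|_\infty$, have volume at most $2m$. Consequently, for suitable parameters, every minimizer satisfies
\[
|W_i|\le Cm\quad\text{and}\quad e(\W)\le 2t+C(tm)^{2/(n+2)}.
\]
The constants depend only on $n$ and $\alpha$, and not on $V$ or $\Omega$.

From Section \ref{bern} on, $\Omega=(0,L)^n$ and $V$ is a Bernoulli potential. The parameters $a,b,\alpha$ are fixed, $N\ge L^n$, and $L\to\infty$. Theorem \ref{tbern} says that the cells have volume $O(\log L)$ and that $e(\W)=O((\log L)^{2(1+\alpha)/(n+2)})$. Since $1/\lambda_1$ is of order $(\log L)^{2/n}$, this is useful when $\alpha<2/n$.

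It does not yet follow that an eigenfunction lives in a single cell, because distant cells may have nearly equal eigenvalues. We exclude this in Sections \ref{wells} and \ref{wegner}. The key point is a Wegner estimate for ground states with superpolynomially small probability (Proposition \ref{pweg}), in which positivity takes the place of unique continuation.

In Section \ref{cells} we obtain the main probabilistic result, Theorem \ref{tcells}. Let $\alpha<2/n$ and $0<\kappa<n$. With high probability, apart from at most $L^{2\kappa-n+o(1)}$ exceptions, the first $L^\kappa$ eigenfunctions are exponentially localized and close to the ground states of distinct cells. The exponent $2/n$ is sharp (Remark \ref{rsharp}). In particular the range $\alpha>2/n$, used in Section 13 of \cite{DFJM} to get nontrivial minimizers, is not the right one for large disordered systems.

In Section \ref{poisson} we deduce that the lowest eigenvalues and their localization centers converge, after unfolding, to a Poisson process (Theorem \ref{tpois}).

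Let us compare with what is known for random potentials. Bourgain and Kenig \cite{BoK} proved localization near the bottom of the spectrum for Bernoulli potentials in $\R^n$; see also \cite{GKl}. Their probability bounds are small negative powers of the scale, and do not give eigenvalue statistics. Poisson statistics were proved for distributions with a density, by Minami \cite{Mi} on the lattice, by Germinet and Klopp \cite{GKp} at spectral edges, and by Dietlein and Elgart \cite{DE} in $\R^n$; see \cite{BiK} for extreme eigenvalues with doubly exponential tails. For hard obstacles, Sznitman \cite{Sz2} bounds the first spectral gap from below in the Poisson model, and Ding and Xu \cite{DX} localize the surviving random walk in one ball. We do not know of an earlier Poisson limit theorem for Bernoulli potentials in dimension $n\ge2$.

Several ideas are borrowed. Controlling eigenvalues by torsion energies goes back to Bucur \cite{Bu}; see also \cite{BM}. The coarse graining in Section \ref{wells} is in the spirit of \cite{DV} and \cite{Sz1}. The use of Sperner's lemma comes from \cite{BoK}, and the use of sites at many separated distances is close to an idea of Imbrie \cite{I}.

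The probabilistic results concern energies that tend to $0$ as $L\to\infty$. We prove nothing about a fixed positive energy.

\medskip\noindent{\bf Frequently used notation.}

\noindent $B(x,r)$ is an open ball, $\Lambda(x,r)=x+(-r,r)^n$, and $|A|$ is the Lebesgue measure of $A$

\noindent $(f,g)$ and $\|f\|$ refer to $L^2$; the Rayleigh quotient of $f$ is $Q(f)/\|f\|^2$

\noindent $\mathcal J(f)=Q(f)-2\int f$

\noindent $m(t)$ is the supremum of the volumes of the connected components of $\{w>t\}$

\noindent $C$ and $c$ are positive constants whose values may vary.

\section{What the energy term measures}\label{energy}

This section collects three facts on Green operators. The first one explains why $J$ has something to do with the spectrum.

\begin{lem}\label{lK}
Let $\bP$ be a finite or countable family of disjoint measurable subsets of a measurable set $A\subset\Omega$. Set $K=G_A-G_\bP$ and $h=K1$. Then $K$ is positive semidefinite, $Kf\ge0$ when $f\ge0$, and
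\begin{equation}\label{Knorm}
\|K\|\le\|h\|_\infty,\qquad \|K\|\le C(n)\Big(\int h\Big)^{2/(n+2)}.
\end{equation}
\end{lem}

\begin{proof}
The spaces $H(P_j)$ are orthogonal for $Q$, and $G_\bP f$ is the $Q$-orthogonal projection of $G_Af$ on their sum. Hence $(f,Kf)=Q(Kf)\ge0$.

Let $f\ge0$. Testing with negative parts shows that $G_Af\ge0$ and $G_{P_j}f\ge0$. Then $g=(G_{P_j}f-G_Af)_+$ lies in $H(P_j)$, and testing both equations with $g$ gives $Q(g)=0$. So $G_{P_j}f\le G_Af$ for each $j$. Since the $P_j$ are disjoint, $Kf\ge0$. The first inequality in \eqref{Knorm} is now Schur's test.

The operator $K$ is compact and preserves positivity, so there is $f\ge0$ with $\|f\|=1$ and $Kf=\|K\|f$. Then $Q(Kf)=\|K\|$, and by Cauchy--Schwarz $\int Kf=(1,Kf)\le\|K\|^{1/2}(\int h)^{1/2}$. Nash's inequality
\[
\|g\|^{2+4/n}\le C\|\nabla g\|^2\|g\|_1^{4/n},
\]
applied to $g=Kf$, yields $\|K\|^{2+4/n}\le C\|K\|^{1+2/n}(\int h)^{2/n}$. This is the second inequality.
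\end{proof}

In particular $0\le G_A1\le w$ and $\|G_\Omega\|\le\|w\|_\infty$. If $(\bu,\W)$ is a minimizer, then $u_i=G_{W_i}1$ and $\mathcal J(u_i)=-\int u_i$. So the first sum in \eqref{J} equals $\int(G_\Omega-G_\W)1-\int w$. The global bound that Lemma \ref{lK} gives for $e(\W)$ grows with $|\Omega|$, and we shall need to localize it.

Recall that $w$ is continuous on $\R^n$ and $C^1$ in $\Omega$. If $D$ is a component of $\{w>t\}$, $t>0$, then $(w-t)_+\one_D$ is Lipschitz. If in addition $g\in W^{1,2}$ and $0\le g\le(w-t)_+$, then $g\one_D=\min(g,(w-t)_+\one_D)$ lies in $W^{1,2}$.

\begin{lem}\label{ltrunc}
Let $A\subset\Omega$ be measurable, $u=G_A1$, and $s\ge t>0$. For each component $D$ of $\{w>t\}$, set $A_D=A\cap D\cap\{w>s\}$. Then
\begin{equation}\label{trunc}
G_{A_D}1\ge(u-s)_+\one_D\quad\text{and}\quad\Big\|G_A-\sum_DG_{A_D}\Big\|\le s .
\end{equation}
\end{lem}

\begin{proof}
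Since $u\le w$, the function $f=(u-s)_+\one_D$ lies in $H(A_D)$, and so does $g=(f-G_{A_D}1)_+$. Where $g>0$ we have $f=u-s$. Hence
\[
Q(f,g)=Q(u,g)-s\int Vg\le\int g=Q(G_{A_D}1,g),
\]
so $Q(g)\le0$ and $g=0$. Summing over $D$ gives $u-\sum_DG_{A_D}1\le s$, and we apply Lemma \ref{lK}.
\end{proof}

\begin{lem}\label{leta}
Let $D$ be a component of $\{w>t\}$, and set $\eta_D=\min(1,(w-t)_+/t)\one_D$. Then $Q(\eta_D)\le|D|/t$.
\end{lem}

\begin{proof}
We have $\nabla w\cdot\nabla\eta_D=t|\nabla\eta_D|^2$ and $w\ge t\eta_D$. Thus $tQ(\eta_D)\le Q(w,\eta_D)=\int\eta_D\le|D|$.
\end{proof}

\section{Minimizers cut along the valleys}\label{cut}

We now show that a minimizer makes use of the valleys of $w$, when there are some. No regularity of the cells is needed.

\begin{thm}\label{tcut}
Let $(\bu,\W)$ minimize $J$, let $t>0$, and set $m=m(t)$ and $v_0=|\Omega|/N$. Then
\begin{equation}\label{cut1}
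e(\W)\le2t+C(n)\Big[(6t+a_+)m+b(m+v_0)^{1+\alpha}\Big]^{2/(n+2)}
\end{equation}
and, for every $i$,
\begin{equation}\label{cut2}
|W_i|\le C(\alpha)\Big(m+v_0+(t/b)^{1/\alpha}\Big).
\end{equation}
\end{thm}

Choose $j$ so that $|W_j|$ is smallest; thus $|W_j|\le v_0$. Each of our two competitors gives a piece of $\Omega$ to this cell. The first one gives it the core of a component of $\{w>t\}$.

\begin{lem}\label{lmerge}
Let $D$ be a component of $\{w>t\}$, and set $A=D\cap\{w>2t\}$. Then
\begin{equation}\label{merge}
\int\Big(G_A-\sum_iG_{W_i\cap A}\Big)1\le(6t+a_+)|D|+b(|D|+v_0)^{1+\alpha}.
\end{equation}
\end{lem}

\begin{proof}
Write $\eta=\eta_D$, which equals $1$ on $A$, and $U=\sum_iu_i\le w$. Set
\[
W_i'=W_i\sm A,\qquad u_i'=(1-\eta)u_i\quad\text{for }i\ne j,
\]
\[
W_j'=W_j\cup A,\qquad u_j'=(1-\eta)u_j+G_A1 .
\]
This pair is admissible, and the volume term increases by at most $a_+|D|+b(|D|+v_0)^{1+\alpha}$. The two terms of $u_j'$ have disjoint supports, and $\mathcal J(G_A1)=-\int G_A1$.

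Since $u_i$ minimizes $\mathcal J$ on $H(W_i)$,
\[
\mathcal J((1-\eta)u_i)-\mathcal J(u_i)=Q(\eta u_i)=\int\eta^2u_i+\int u_i^2|\nabla\eta|^2 .
\]
We sum over $i$, and use that $U\le2t$ on $D\sm A$ and that $\nabla\eta=0$ elsewhere. By Lemma \ref{leta}, the sum is at most $\int_AU+2t|D\sm A|+4t|D|$. Minimality therefore gives
\[
\int G_A1\le\int_AU+2t|D\sm A|+(4t+a_+)|D|+b(|D|+v_0)^{1+\alpha}.
\]
By Lemma \ref{ltrunc}, applied to each $W_i$ with $s=2t$, we have $\sum_i\int G_{W_i\cap A}1\ge\int_AU-2t|A|$. We subtract and get \eqref{merge}.
\end{proof}

The second competitor splits a cell along the valleys.

\begin{lem}\label{lsplit}
Suppose that $v=|W_i|>v_0$. Let $X\subset W_i$ be measurable, and suppose that for each component $D$ of $\{w>t\}$, the set $W_i\cap D$ is either contained in $X$ or disjoint from $X$. Then, with $x=|X|$,
\begin{equation}\label{split}
b\Big[v^{1+\alpha}-(v-x)^{1+\alpha}-(x+v_0)^{1+\alpha}\Big]\le tv .
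\end{equation}
\end{lem}

\begin{proof}
Notice that $i\neq j$. Set $f=(u_i-t)_+$. It is the $Q$-orthogonal sum of the functions $f\one_D$, so $f\one_X\in H(X)$. Replace $(u_i,W_i)$ with $(f\one_{W_i\sm X},W_i\sm X)$, and $(u_j,W_j)$ with $(u_j+f\one_X,W_j\cup X)$.

The first sum in \eqref{J} changes by $\mathcal J(f)-\mathcal J(u_i)$. Since $Q(f)\le Q(u_i,f)=\int f$, this is at most $\int u_i-\int f\le tv$. The total volume does not change, and the second sum decreases by at least the left-hand side of \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcut}]
Set $A_D=D\cap\{w>2t\}$. As quadratic forms, $G_\W\ge\sum_{D,i}G_{W_i\cap A_D}$. Hence
\[
0\le G_\Omega-G_\W\le\Big(G_\Omega-\sum_DG_{A_D}\Big)+\sum_D\Big(G_{A_D}-\sum_iG_{W_i\cap A_D}\Big).
\]
The first term has norm at most $2t$, by Lemma \ref{ltrunc}. The second is block diagonal, and we bound the norm of each block by Lemmas \ref{lK} and \ref{lmerge}. This proves \eqref{cut1}.

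For \eqref{cut2}, we may assume that $v=|W_i|\ge C(\alpha)(m+v_0)$. Add the sets $W_i\cap D$ one at a time, and if needed a part of $W_i\cap\{w\le t\}$, to get $X$ as in Lemma \ref{lsplit} with $v/2\le x\le v/2+m$. The bracket in \eqref{split} is then at least
\[
v^{1+\alpha}-2(v/2+m+v_0)^{1+\alpha}\ge c(\alpha)v^{1+\alpha}.
\]
Thus $v^\alpha\le Ct/b$.
\end{proof}

\section{Every good decomposition comes from valleys}\label{converse}

Theorem \ref{tcut} is useful only when $\{w>t\}$ has small components for some $t\ll\|w\|_\infty$. We show in this section that this happens whenever $\cL$ can be decoupled at all. Recall that $\|w\|_\infty$ and $\|G_\Omega\|$ are comparable, with dimensional constants \cite{Vo}, so the number $\tau$ below is a relative error.

\begin{thm}\label{tconv}
There are constants $\theta>0$ and $C_0\geq 1$, depending only on $n$, with the following property. Suppose that a finite family $\bP=(P_1,\dots,P_q)$ of disjoint measurable subsets of $\Omega$ satisfies
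\[
|P_j|\le m\ \text{ for all }j,\qquad e(\bP)\le\tau\|w\|_\infty,
\]
with $0<\tau\le1$. Set $t=C_0\tau^\theta\|w\|_\infty$. Then
\begin{equation}\label{conv1}
m(t)\le2m .
\end{equation}
If $a\le t$, $b=tm^{-\alpha}$, and $N\ge|\Omega|/m$, then every minimizer of $J$ satisfies
\begin{equation}\label{conv2}
|W_i|\le Cm\ \text{ for all }i,\qquad e(\W)\le2t+C(tm)^{2/(n+2)},
\end{equation}
where $C$ depends only on $n$ and $\alpha$.
\end{thm}

For instance, when $m$ is comparable to $\|w\|_\infty^{n/2}$, the minimizers have relative error $O(\tau^{2\theta/(n+2)})$. We make no attempt to optimize $\theta$.

Since \eqref{conv2} follows from \eqref{conv1} and Theorem \ref{tcut}, we only need to prove \eqref{conv1}. After a dilation, $\|w\|_\infty=1$. We may assume that $\tau$ is small, because otherwise we can choose $C_0$ so that $\{w>t\}$ is empty. Set $K=G_\Omega-G_\bP$ and $h=K1$.

\begin{lem}\label{lloc}
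We have $\int_{B(x,1)}h^2\le C\tau$ for all $x\in\R^n$.
\end{lem}

\begin{proof}
Let $B=B(x,\rho)$, with $\rho=4\log(1/\tau)$, and $f=G_\Omega\one_{\Omega\sm B}$. Then $0\le h\le K\one_B+f$, and $\|K\one_B\|\le C\tau\rho^{n/2}$.

Let $\psi(y)=-|y-x|/2$. Since $\lambda_1\ge1$,
\[
\|e^\psi f\|^2\le Q(e^\psi f)=\int_{\Omega\sm B}e^{2\psi}f+\frac14\|e^\psi f\|^2 .
\]
Hence $\|e^\psi f\|\le\frac43\|e^\psi\one_{\R^n\sm B}\|\le Ce^{-\rho/4}=C\tau$. The lemma follows.
\end{proof}

Set $P_0=\Omega\sm\bigcup_{j\geq 1}P_j$ and $g_j=G_\Omega\one_{P_j}$ for $0\le j\le q$. These functions are nonnegative, continuous, and add up to $w$. For $S\subset\{0,\dots,q\}$, put $g_S=\sum_{j\in S}g_j$. The next lemma says that two groups of pieces cannot both contribute much to $w$ at the same point.

\begin{lem}\label{lexcl}
There is $s=C\tau^\theta\ge\tau$ such that $g_0\le s$ and $\min(g_S,w-g_S)\le s$ everywhere, for every $S$.
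\end{lem}

\begin{proof}
Call $g$ and $g'$ the two functions $g_S$ and $w-g_S$. They take values in $[0,1]$, and satisfy $\Delta g\ge-1$ and $\Delta g'\ge-1$ on $\R^n$. Let $P_S=\bigcup_{j\in S}P_j$. Since $G_\bP\one_{P_S}$ vanishes outside $P_S$, we have $g=K\one_{P_S}\le h$ there. Similarly, $g'\le h$ on $P_S$. Thus $\min(g,g')\le h$ almost everywhere.

Fix $x$, set $\sigma=\tau^{1/(n+3)}$, and let $\sigma\le r\le\sigma^{1/2}$. By Lemma \ref{lloc}, the set $\{h>\sigma\}$ occupies a fraction at most $C\tau\sigma^{-n-2}\le1/3$ of $B(x,r)$. So one of our two functions, say $g$, is at most $\sigma$ on a third of $B(x,r)$.

Let $\vartheta=1/(12n)$. For $y\in B(x,\vartheta r)$, the set $\{g\le\sigma\}$ still occupies a quarter of $B(y,(1-\vartheta)r)$. The mean value inequality on this ball gives
\begin{equation}\label{decay}
\sup_{B(x,\vartheta r)}g\le r^2+\sigma+\frac34\sup_{B(x,r)}g\le2\sigma+\frac34\sup_{B(x,r)}g .
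\end{equation}
There are $k\ge c\log(1/\tau)$ radii $r=\vartheta^i\sigma^{1/2}$ in $[\sigma,\sigma^{1/2}]$. One of the two functions satisfies \eqref{decay} for at least half of them, and its value at $x$ is then at most $8\sigma+(3/4)^{k/2}\le C\tau^\theta$.

Finally $g_0=K\one_{P_0}\le h$ almost everywhere, so $g_0$ satisfies \eqref{decay} for all these radii.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tconv}]
Take $t=3s$, and suppose that $w(x)>t$. If we had $g_j(x)\le s$ for all $j$, some partial sum $g_S(x)$ would lie in $(s,2s]$, contrary to Lemma \ref{lexcl}. So $g_j(x)>s$ for some $j\ge1$. The lemma then gives $w(x)-g_j(x)\le s$, so $j$ is unique and $g_j(x)>2s$.

By continuity, $j$ is constant on each component $D$ of $\{w>t\}$. Outside $P_j$ we have $g_j=K\one_{P_j}$. Therefore
\[
4s^2|D\sm P_j|\le\|K\one_{P_j}\|^2\le\tau^2m,
\]
and $|D|\le2m$.
\end{proof}

\section{The landscape of a Bernoulli potential}\label{bern}

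For the rest of the paper, $\Omega=(0,L)^n$, where $L$ is a large integer. On each cube $z+[0,1)^n$, $z\in\Z^n$, the potential is constant. It equals $0$ with probability $p\in(0,1)$ and $V_0>0$ with probability $1-p$, independently for different cubes. We call a cube where $V=V_0$ an obstacle.

Constants may now depend on $n,p,V_0,a,b,\alpha$ and on the exponents $\kappa,\delta$ introduced later, but not on $L$ or $N$. An event holds \emph{with high probability} if its probability tends to $1$ as $L\to\infty$.

\begin{thm}\label{tbern}
With high probability, for all $N\ge L^n$, every minimizer of $J$ satisfies
\begin{equation}\label{bern1}
\max_i|W_i|\le C\log L\quad\text{and}\quad e(\W)\le C(\log L)^{2(1+\alpha)/(n+2)}.
\end{equation}
\end{thm}

This follows at once from Theorem \ref{tcut} and the case $r=r_*$ of the next lemma. By an $r$-cube we mean a closed cube of the grid $r\Z^n$.

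\begin{lem}\label{lclus}
There are constants $r_*$ and $C_*$ such that, if $r=r(L)$ is an integer in $[r_*,(\log L)^{1/n}]$, then with high probability each component of $\{w>C_*r^2\}$ meets at most $Cr^{-n}\log L$ $r$-cubes.
\end{lem}

\begin{proof}
Let $A_0$ be a large dimensional constant. Call a cube $\Lambda=\Lambda(y,\rho)$ with integer vertices \emph{weak} if $\lambda_1(\Lambda)\le A_0\rho^{-2}$. This depends only on $V$ in $\Lambda$. We claim that for $\rho$ large,
\begin{equation}\label{weak}
\Prob(\Lambda\text{ is weak})\le e^{-2c_1|\Lambda|}.
\end{equation}
Indeed, cover $\Lambda$ by a bounded number of disjoint cubes $\Lambda'$ of integer side $\rho'\simeq c\rho A_0^{-1/2}$. By Hoeffding's inequality, except with probability $Ce^{-c(\rho')^n}$, obstacles fill a fraction at least $(1-p)/2$ of each $\Lambda'$. Poincar\'e's inequality then gives
\[
\int_{\Lambda'}f^2\le C(\rho')^2\int_{\Lambda'}|\nabla f|^2+Vf^2,
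\]
and $\Lambda$ is not weak if $c$ is small enough.

Next suppose that $\Lambda=\Lambda(y,\rho)$ is not weak. In $\Lambda$ write $w=G_{\Omega\cap\Lambda}1+f$. The first term is at most $C\rho^2$. The second satisfies $0\le f\le w$, solves $\cL f=0$ in $\Omega\cap\Lambda$, and is subharmonic in $\Lambda$. If $\chi$ is a standard cut-off function for $\Lambda(y,3\rho/4)$ in $\Lambda$, then
\[
A_0\rho^{-2}\|\chi f\|^2\le Q(\chi f)=\int f^2|\nabla\chi|^2\le C\rho^{n-2}\sup_\Lambda w^2 .
\]
By the mean value inequality, and if $A_0$ is large enough,
\[
\sup_{\Lambda(y,\rho/2)}w\le C\rho^2+\frac18\sup_{\Lambda(y,\rho)}w .
\]
We iterate this. If none of the cubes $\Lambda(y,2^kr)$, $k\ge1$, is weak, then $w\le C_*r^2$ on $\Lambda(y,r)$.

Now suppose that a component of $\{w>C_*r^2\}$ meets at least $j$ $r$-cubes. Then there is a connected union of exactly $j$ $r$-cubes $y+[0,r]^n$, the first of which meets $\Omega$, such that each $y$ is the center of a weak cube $\Lambda(y,2^kr)$. There are at most $CL^nC^j$ possible unions.

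Fix one of them. By Vitali's lemma, we can select disjoint weak cubes, centered at some of the points $y$, with total volume at least $3^{-n}jr^n$. By \eqref{weak} and independence, the probability that such a selection exists is at most
\[
e^{-c_13^{-n}jr^n}\Big(1+\sum_{k\ge1}e^{-c_1(2^{k+1}r)^n}\Big)^j\le2^je^{-c_13^{-n}jr^n}.
\]
If $r_*$ is large, the total probability is at most $CL^ne^{-cjr^n}$. This tends to $0$ when $j\ge Cr^{-n}\log L$.
\end{proof}

From now on we set $t=C_*r_*^2$. With high probability, the components of $\{w>t\}$ have volume and diameter at most $C\log L$.

\section{Deep wells are rarely close to each other}\label{wells}

We now fix the range of energies, and show that few places carry two eigenvalues in this range.

Let $0<\kappa<n$ and $0<\delta<(n-\kappa)/10$. Denote by $v(E)=c_nE^{-n/2}$ the volume of the ball whose first Dirichlet eigenvalue for $-\Delta$ is $E$. By the Faber--Krahn inequality, a function with Rayleigh quotient at most $E$ is nonzero on a set of volume at least $v(E)$. Define $E_0<E_3$ by
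\begin{equation}\label{energies}
p^{v(E_0)}=L^{\kappa-n+\delta},\qquad p^{v(E_3)}=L^{\kappa-n+2\delta},
\end{equation}
and set $\mu^2=(E_3-E_0)/3$, $E_1=E_0+\mu^2$, and $E_2=E_0+2\mu^2$. These five energies are constant multiples of $(\log L)^{-2/n}$. Also set $\ell=\lfloor L^{\delta/n}\rfloor$. We call $z\in\Z^n$ \emph{crowded} if $\lambda_2(\Omega\cap\Lambda(z,5\ell))<E_3$.

\begin{pro}\label{pwells}
With high probability, $\lambda_k\le E_0$ for all $k\le L^\kappa$, and there are at most $L^{2\kappa-n+7\delta}$ crowded points.
\end{pro}

\begin{proof}
We can place $cL^n/\log L$ balls of volume $v(E_0)$ in $\Omega$ so that no unit cube meets two of them. Each ball meets $(1+o(1))v(E_0)$ unit cubes, so it is free of obstacles with probability $L^{\kappa-n+\delta-o(1)}$. With high probability at least $L^\kappa$ of the balls are free of obstacles, and their ground states give the first assertion.

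For the second one, set $r=\lfloor(\log L)^{1/(4n)}\rfloor$ and $s=(\log L)^{1/n}$. Thus $r\to\infty$, $r^2=o(s)$, and $sE_3\to0$. We work on the event of Lemma \ref{lclus} for this $r$. Each component of $\{w>s\}$ then has volume at most $C\log L$ and meets only $o(\log L)$ $r$-cubes.

Suppose that $z$ is crowded. Apply Lemma \ref{ltrunc} to $A=\Omega\cap\Lambda(z,5\ell)$, with the levels $s$ and $2s$. The family $(A_D)$ has two eigenvalues below $E'=(1+o(1))E_3$. They come from one or two components $D$ of $\{w>s\}$; let $A'$ be the union of the corresponding sets $A_D$.

As in the Krahn--Szeg\H o inequality, $H(A')$ contains two functions with disjoint supports and Rayleigh quotients at most $E'$. Indeed, if one of the two eigenfunctions changes sign we take its positive and negative parts, and otherwise their orthogonality forces disjoint supports. Hence $|A'|\ge(2-o(1))v(E_3)$.

Let $\eta$ be the sum of the functions $\eta_D$ of Lemma \ref{leta}, at level $s$, for our one or two components. Then $\eta=1$ on $A'$ and $Q(\eta)\le C\log L/s$. Let $\bar\eta$ be the function obtained by averaging $\eta$ on each $r$-cube. By Poincar\'e's inequality,
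\[
\|\eta-\bar\eta\|^2\le Cr^2Q(\eta)=o(\log L).
\]
Let $T$ be the union of the $r$-cubes where $\bar\eta\ge1/2$. Then $|A'\sm T|\le4\|\eta-\bar\eta\|^2$, and
\[
|T\cap\{V=V_0\}|\le8\|\eta-\bar\eta\|^2+8V_0^{-1}Q(\eta).
\]
So $(2-o(1))v(E_3)\le|T|\le C\log L$, and $T$ contains only $o(\log L)$ obstacles.

The set $T$ is contained in two connected unions of $o(\log L)$ $r$-cubes, each of which meets $\Lambda(z,5\ell)$. There are thus at most $\ell^{2n}L^{o(1)}$ possible sets $T$. Given $T$, there are $L^{o(1)}$ ways to place its obstacles, and each has probability at most $L^{o(1)}p^{2v(E_3)}$. Altogether, the probability that $z$ is crowded and our event holds is at most $L^{2\kappa-2n+6\delta+o(1)}$. We sum over the $O(L^n)$ relevant points $z$ and use Markov's inequality.
\end{proof}

\section{A Wegner estimate for ground states}\label{wegner}

In this section we show that the ground state energy of a box is very unlikely to fall in a given tiny interval. Set
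\[
\xi=e^{-\sqrt\ell}\quad\text{and}\quad R=C_1/\mu,
\]
where $C_1$ is a large dimensional constant. By a box we mean a product of intervals with integer endpoints.

\begin{pro}\label{pweg}
For $L$ large, if $\Lambda$ is a box with sides in $[\ell/2,2\ell]$ and $I\subset[0,E_1]$ is an interval of length at most $2\xi$, then
\begin{equation}\label{weg}
\Prob\big(\lambda_1(\Lambda)\in I\ \text{ and }\ \lambda_2(\Lambda)\ge E_3\big)\le L^{-3n}.
\end{equation}
\end{pro}

We start with two standard facts, which will also be used later.

\begin{lem}\label{lagmon}
(a) If $f\ne0$ has Rayleigh quotient at most $E$, there are $z\in\Z^n$ and a smooth function $\chi$ supported in $B(z,R)$ such that $\chi f\ne0$ has Rayleigh quotient less than $E+\mu^2$.

(b) Let $\psi$ be a normalized eigenfunction for $A$, with eigenvalue $\lambda$. If $\lambda_1(A\sm Z)\ge\lambda+\mu^2$, then
\begin{equation}\label{agmon}
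\int e^{\mu\dist(x,Z)}\psi(x)^2\,dx\le4 .
\end{equation}
\end{lem}

\begin{proof}
Take $\chi_0$ smooth and supported in $B(0,R/2)$, with $\|\chi_0\|=1$ and $\|\nabla\chi_0\|<\mu$. Then
\[
\int Q(\chi_0(\cdot-y)f)\,dy=Q(f)+\|\nabla\chi_0\|^2\|f\|^2 .
\]
So some translate of $\chi_0$ works, and we take for $z$ an integer point next to $y$.

For (b), set $g=e^{\mu\dist(\cdot,Z)/2}-1$, so that $|\nabla g|^2\le\mu^2(g^2+1)/2$. Since $g\psi\in H(A\sm Z)$,
\[
(\lambda+\mu^2)\|g\psi\|^2\le Q(g\psi)=\lambda\|g\psi\|^2+\int|\nabla g|^2\psi^2 .
\]
Hence $\|g\psi\|\le1$, and \eqref{agmon} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pweg}]
On the event in \eqref{weg}, Lemma \ref{lagmon}(a) gives a point $z\in\Z^n$ such that $\lambda_1(\Lambda\cap B(z,R))<E_2$. There are $O(\ell^n)$ possible points $z$. We fix one and call $\mathcal E$ the corresponding event.

Consider a potential in $\mathcal E$, and let $\psi>0$ be its normalized ground state in $\Lambda$. Since $\lambda_2(\Lambda)\ge E_3$, we have $\lambda_1(\Lambda\sm B(z,R))\ge E_3$. So \eqref{agmon} holds with $Z=B(z,R)$.

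We also need a lower bound for $\psi$. Call a unit cube of $\Lambda$ interior if it does not touch $\partial\Lambda$. By Poincar\'e's inequality, the other unit cubes carry a total mass $\int\psi^2\le CQ(\psi)=o(1)$. By \eqref{agmon}, three quarters of the mass lie in $B(z,CR)$. Hence $\psi\ge cR^{-n/2}$ at some point of an interior cube that meets $B(z,CR)$. We apply Harnack's inequality for $\Delta\psi=(V-\lambda_1(\Lambda))\psi$ along a chain of interior cubes, and get that for $r\ge\ell^{1/4}$,
\begin{equation}\label{lower}
\psi\ge e^{-Cr}\quad\text{on every interior cube contained in }B(z,2r).
\end{equation}

Set $r_j=\ell^{1/4}(\log L)^j$, and let $q$ be the largest integer such that $r_q\le\ell^{1/3}$. Notice that $q\to\infty$ and $\mu r_{j+1}/r_j\to\infty$. For $1\le j\le q$, let $S_j$ be the set of interior cubes contained in $B(z,2r_j)\sm B(z,r_j)$. It has at least $\ell^{1/4}$ elements. We condition on the potential outside these $q$ shells, and claim that
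\begin{equation}\label{anti}
\begin{gathered}
\text{if $V,V'\in\mathcal E$ agree on $S_1,\dots,S_{j-1}$ and $V\le V'$ on $S_j$,}\\
\text{then $V=V'$ on $S_j$.}
\end{gathered}
\end{equation}
Suppose not. Let $\psi,\psi'$ be the two ground states, with eigenvalues $\lambda,\lambda'$. Green's identity says that
\[
(\lambda'-\lambda)\int\psi\psi'=\int(V'-V)\psi\psi' .
\]
The shells before $S_j$ contribute nothing to the right-hand side. On $S_j$ the integrand is nonnegative, because both functions are positive. One cube of $S_j$ contributes at least $V_0e^{-2Cr_j}$, by \eqref{lower}. The later shells contribute at most $4V_0e^{-\mu(r_{j+1}-R)}$ in absolute value, by \eqref{agmon}. Since $0<\int\psi\psi'\le1$,
\[
\lambda'-\lambda\ge\frac{V_0}2\,e^{-2C\ell^{1/3}}>2\xi .
\]
This is impossible because $\lambda$ and $\lambda'$ lie in $I$, and \eqref{anti} follows.

Thus, given the potential on $S_1,\dots,S_{j-1}$, the configurations on $S_j$ that can be completed to an element of $\mathcal E$ form an antichain. By the LYM form of Sperner's lemma, an antichain in $\{0,1\}^k$ has probability at most
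\[
\max_i\binom ki p^i(1-p)^{k-i}\le Ck^{-1/2}.
\]
We reveal the shells in order and get $\Prob(\mathcal E)\le(C\ell^{-1/8})^q$. Since $\ell$ is a fixed power of $L$ and $q\to\infty$, this is smaller than any power of $L$.
\end{proof}

\section{The eigenfunctions live in the cells}\label{cells}

We can now answer the question of the introduction for Bernoulli potentials. Recall that $0<\kappa<n$, and that $\delta>0$ is as small as we wish.

\begin{thm}\label{tcells}
Assume that $0<\alpha<2/n$, and set $\gamma=\frac{2(2-n\alpha)}{n(n+2)}>0$. With high probability, the following holds for every $N\ge L^n$, every minimizer $(\bu,\W)$ of $J$, and all the indices $k\le L^\kappa$ except at most $L^{2\kappa-n+9\delta}$ of them.

The eigenvalue $\lambda_k$ is simple, and there is a point $z_k$ such that for all $d>0$,
\begin{equation}\label{main1}
\int_{|x-z_k|>d}\varphi_k^2\le C\exp\big(-cd(\log L)^{-1/n}\big)+\exp(-L^c).
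\end{equation}
There is a cell $W_{i(k)}$, with a normalized ground state $\Psi_k$, such that
\begin{equation}\label{main2}
\|\varphi_k-\Psi_k\|+\Big|\frac{\lambda_k}{\lambda_1(W_{i(k)})}-1\Big|\le C(\log L)^{-\gamma}.
\end{equation}
Different indices $k$ give different cells.
\end{thm}

The proportion of exceptions tends to $0$ for every $\kappa<n$. When $\kappa<n/2$ and $\delta$ is small, there is no exception at all.

For $z\in\Z^n$ within distance $R$ of $\Omega$, let $\Lambda_z=\Omega\cap\Lambda(z,\ell)$. This is a box as in Proposition \ref{pweg}. The spectrum for $\Omega\sm\Lambda_z$ is independent of the potential in $\Lambda_z$, and has at most $CL^n$ points below $1$. By Proposition \ref{pweg} and a union bound, with high probability, for all such $z$,
\begin{equation}\label{nonres}
\begin{gathered}
\text{if $\lambda_1(\Lambda_z)\le E_1$ and $\lambda_2(\Lambda_z)\ge E_3$,}\\
\text{then $|\lambda_1(\Lambda_z)-\lambda_k(\Omega\sm\Lambda_z)|>\xi$ for all $k$.}
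\end{gathered}
\end{equation}
We assume that \eqref{nonres} and the conclusions of Sections \ref{bern} and \ref{wells} hold. The rest of the proof is deterministic.

Call $z\in\Z^n$ a \emph{well} if $\lambda_1(\Omega\cap B(z,R))<E_2$, and let $Z$ be the union of the corresponding balls $B(z,R)$. Lemma \ref{lagmon}(a) shows that $\lambda_1(\Omega\sm Z)\ge E_1$. So every normalized eigenfunction $\varphi$ of $\cL$ with eigenvalue $\lambda\le E_0$ satisfies \eqref{agmon} with this set $Z$.

We say that a well $z$ \emph{captures} $\varphi$ if $z$ is not crowded and $|\lambda-\lambda_1(\Lambda_z)|\le\xi/2$.

\begin{lem}\label{lcapt}
If $z$ captures $\varphi$, then $\|\varphi-\psi_z\|\le e^{-\ell^{3/5}}$ for a normalized ground state $\psi_z$ of $\Lambda_z$. At most $L^{2\kappa-n+9\delta}$ of the $\varphi_k$ with $\lambda_k\le E_0$ are not captured by any well.
\end{lem}

\begin{proof}
Let $z$ be a well that is not crowded. Any ball of $Z$ that is contained in $\Lambda(z,5\ell)$ meets $B(z,R)$, since otherwise we would have two test functions with disjoint supports. So $\Lambda(z,3\ell)\sm\Lambda(z,\ell/3)$ lies at distance at least $\ell/4$ from $Z$. By \eqref{agmon} and Caccioppoli's inequality, the $W^{1,2}$ norm of $\varphi$ on $\Lambda(z,2\ell)\sm\Lambda(z,\ell/2)$ is at most $\zeta=e^{-\ell^{2/3}}$.

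Choose smooth cut-off functions $\chi$ and $\chi'$ as follows. The first equals $1$ on $\Lambda(z,\ell/2)$ and is supported in $\Lambda(z,\ell)$. The second vanishes on $\Lambda(z,\ell)$ and equals $1$ outside $\Lambda(z,2\ell)$. Then
\begin{equation}\label{resid}
\|(\cL-\lambda)(\chi\varphi)\|+\|(\cL-\lambda)(\chi'\varphi)\|\le C\zeta .
\end{equation}

Suppose that $z$ captures $\varphi$. By \eqref{nonres}, $\lambda$ is at distance at least $\xi/2$ from the spectrum for $\Omega\sm\Lambda_z$, so $\|\chi'\varphi\|\le C\zeta/\xi$. Since $\lambda_2(\Lambda_z)\ge E_3$, the part of $\chi\varphi$ orthogonal to the ground state of $\Lambda_z$ has norm at most $C\zeta/\mu^2$. This proves the first assertion.

If $z$ does not capture $\varphi$, then $\lambda$ is at distance at least $\xi/2$ from the spectrum for $\Lambda_z$, and $\|\chi\varphi\|\le C\zeta/\xi$. There are only $O(L^n)$ wells. So, by \eqref{agmon}, an eigenfunction that is not captured has at least half of its mass in the union $X$ of the cubes $\Lambda(z,\ell/2)$, $z$ crowded. By Proposition \ref{pwells}, $|X|\le L^{2\kappa-n+8\delta}$. Comparison with the free heat kernel gives $\sum_{\lambda_k\le1}\varphi_k^2\le C$ pointwise. Hence at most $2C|X|$ of the $\varphi_k$ are not captured.
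\end{proof}

Capture depends only on $\lambda$, so a captured eigenvalue is simple. Also, $\lambda_1(\Lambda_z\sm B(z,R))\ge E_3$ when $z$ is a well that is not crowded. Lemma \ref{lagmon}(b) applies to $\psi_z$ and gives \eqref{main1}.

We now bring in the minimizer. By Theorem \ref{tbern},
\begin{equation}\label{eps}
E_0\,e(\W)\le\varepsilon:=C(\log L)^{-\gamma}.
\end{equation}
Fix $\varphi$, with eigenvalue $\lambda\le E_0$, that is captured by $z$.

\begin{lem}\label{lone}
There is an index $i$ such that $\|\varphi\one_{\Omega\sm W_i}\|\le C\varepsilon$ and $\lambda_1(W_i\cap\Lambda_z)\le E_1$.
\end{lem}

\begin{proof}
Set $f_i=\lambda G_{W_i}\varphi$, $f=\sum_if_i$, and $f_S=\sum_{i\in S}f_i$ for a set $S$ of indices. By \eqref{eps}, $\|f-\varphi\|\le\varepsilon$. Therefore
\[
Q(f_S)=\lambda(\varphi,f_S)\le E_0\|f_S\|(\|f_S\|+\varepsilon).
\]
Let $\chi$ be as in the previous proof, with $0\le\chi\le1$ and $|\nabla\chi|\le C/\ell$. Then
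\[
\|(1-\chi)f_S\|\le2\varepsilon\quad\text{and}\quad Q(\chi f_S)^{1/2}\le Q(f_S)^{1/2}+C\ell^{-1}\|f_S\| .
\]
Since $E_1/E_0$ is a constant larger than $1$, there is a constant $A_1$ such that $\chi f_S$ has Rayleigh quotient at most $E_1$ whenever $\|f_S\|\ge A_1\varepsilon$.

But $\lambda_2(\Lambda_z)\ge E_3$, so this cannot happen for both $S$ and its complement. If all the $\|f_i\|$ were smaller than $A_1\varepsilon$, some partial sum would satisfy $A_1\varepsilon\le\|f_S\|\le2A_1\varepsilon$, and the complementary sum would be large. So $\|f_i\|\ge A_1\varepsilon$ for some $i$, and then $\|f-f_i\|<A_1\varepsilon$. Both assertions follow.
\end{proof}

The convexity of the volume term prevents this cell from holding a second low eigenvalue.

\begin{lem}\label{lgap}
For the same index $i$, $\lambda_2(W_i)\ge E_1$.
\end{lem}

\begin{proof}
Call a component $D$ of $\{w>t\}$ deep if $\lambda_1(W_i\cap D)\le E_2$. Then $|W_i\cap D|\ge v(E_2)\ge c\log L$.

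Suppose that there are two deep components. Apply Lemma \ref{lsplit} with $X=W_i\cap D$ for one of them. Here $v_0\le1$, and both $x$ and $v-x$ lie between $c\log L$ and $C\log L$, by \eqref{bern1}. Then \eqref{split} says that $c(\log L)^{1+\alpha}\le C\log L$, which is false. So there is at most one deep component.

Since $\lambda_1(W_i\cap\Lambda_z)\le E_1$ and $tE_2\to0$, Lemma \ref{ltrunc}, applied to $W_i\cap\Lambda_z$ with $s=t$, gives a deep component $D$ that meets $\Lambda_z$. Its diameter is at most $C\log L$, so $D\subset\Lambda(z,5\ell)$ and $\lambda_2(W_i\cap D)\ge E_3$.

Thus the family of all the sets $W_i\cap D$ has only one eigenvalue in $[0,E_2]$. By Lemma \ref{ltrunc} again, $1/\lambda_2(W_i)\le1/E_2+t<1/E_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcells}]
By Proposition \ref{pwells} and Lemma \ref{lcapt}, it is enough to treat a captured eigenfunction $\varphi$, and we already have \eqref{main1}.

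Set $g=\varphi\one_{W_i}$. By \eqref{quasi}, $\|(\lambda G_{W_i}-1)g\|\le\varepsilon$. By Lemma \ref{lgap}, all the eigenvalues of $\lambda G_{W_i}$ except the largest are at most $E_0/E_1<1$. So the part of $g$ orthogonal to the ground state of $W_i$ has norm at most $C\varepsilon$, and $|\lambda/\lambda_1(W_i)-1|\le2\varepsilon$. Together with Lemma \ref{lone}, this gives \eqref{main2}.

The ground state of $W_i$ is unique up to sign, so two orthogonal eigenfunctions cannot correspond to the same cell.
\end{proof}

\begin{rem}\label{rsharp}
The exponent $2/n$ in Theorem \ref{tcells} cannot be increased.
\end{rem}

Indeed, let $\alpha>2/n$ and $a\ge0$. Comparing a minimizer with the pair obtained by deleting one cell, we find that
\[
b|W_i|^{1+\alpha}\le\int u_i\le\frac{|W_i|}{\lambda_1(W_i)}\le C|W_i|^{1+2/n}.
\]
So all the cells have bounded volume. The heat kernel bound gives $\|\varphi_k\|_\infty^2\le C\lambda_k^{n/2}$. With high probability, therefore, $\int_{W_i}\varphi_k^2\le C/\log L$ for all $i$ and all $k\le L^\kappa$. No cell carries a significant part of any of these eigenfunctions.

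\section{Poisson statistics at the bottom of the spectrum}\label{poisson}

This last section does not involve the functional. We unfold the eigenvalues with the law of the first one, and set
\[
\Phi_L(E)=-\log\Prob(\lambda_1>E).
\]
Let $x_k$ be a point where $|\varphi_k|$ is largest.

\begin{thm}\label{tpois}
As $L\to\infty$, the point process of the pairs $\big(x_k/L,\Phi_L(\lambda_k)\big)$, $k\ge1$, converges in distribution, for the vague topology, to the Poisson process on $[0,1]^n\times[0,\infty)$ whose intensity is the Lebesgue measure.
\end{thm}

\begin{proof}
Take $\kappa=n/4$ and $\delta=n/100$. With high probability there is no crowded point, and every eigenfunction with eigenvalue at most $E_0$ is captured.

Call \emph{tiles} the open cubes of the grid $\ell\Z^n$ that are contained in $\Omega$. Their number is $M=(1+o(1))(L/\ell)^n$. The variables $\lambda_1(T)$, $T$ a tile, are independent, with a common distribution function $F$. Let $t_1\le t_2\le\dots$ be their ordered values.

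With high probability $\lambda_2(T)\ge E_3$ for all tiles. By independence, this forces $M\,\Prob(\lambda_2(T)<E_3)\to0$. Proposition \ref{pweg} then shows that
\begin{equation}\label{cont}
M\,\Prob(\lambda_1(T)\in I)\to0
\end{equation}
uniformly over intervals $I\subset[0,E_1]$ of length at most $2\xi$. It also shows that, with high probability, the $t_k$ that lie in $[0,E_1]$ are more than $\xi$ apart. Counting balls without obstacles, as in Proposition \ref{pwells}, we see that $MF(E_0)\to\infty$.

By \eqref{cont}, $M\,\Prob\big(MF(\lambda_1(T))\le s\big)\to s$ for each $s>0$. By the law of rare events, the process of the pairs
\begin{equation}\label{tiles}
\big(L^{-1}\,\mathrm{center}(T),\ MF(\lambda_1(T))\big)
\end{equation}
converges to the Poisson process of the statement. It remains to compare it with ours.

Fix $s>0$, and use \eqref{cont} to choose $E^*\le E_0$ such that $s\le MF(E^*)\le s+1$. We first check that no eigenfunction with eigenvalue below $E^*-\xi$ sits near the boundary of a tile. Set $\rho=\lfloor\ell^{3/4}\rfloor$, and call a cube $\Lambda(y,3\rho)$, $y\in\rho\Z^n$, small. A tile contains $c(\ell/\rho)^n$ disjoint small cubes. By independence and domain monotonicity, a small cube $\Lambda$ satisfies
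\[
\Prob(\lambda_1(\Lambda)\le E^*)\le C(\rho/\ell)^nF(E^*).
\]
Let $Y$ be the set of points $y$ within distance $\rho$ of $\Omega$ such that $B(y,2\rho)$ is not contained in a tile. There is a collection of at most $C(\rho/\ell+\ell/L)(L/\rho)^n$ small cubes such that each $B(y,\rho)$, $y\in Y$, lies in one of them. The probability that one of these cubes has $\lambda_1\le E^*$ is at most $C(\rho/\ell+\ell/L)(s+1)$, which tends to $0$. We assume that this does not happen.

Suppose now that $\lambda_k\le E^*-\xi$, and let $z_k$ be a well that captures $\varphi_k$. Multiply $\varphi_k$ by a cut-off function supported in $B(z_k,\rho)$ and equal to $1$ on $B(z_k,\rho/2)$. Since $\mu\rho\gg\sqrt\ell$, \eqref{agmon} and Lemma \ref{lcapt} show that the product has Rayleigh quotient at most $\lambda_k+\xi$. Hence $z_k\notin Y$, and $B(z_k,2\rho)$ lies in a tile $T_k$ with $\lambda_1(T_k)\le\lambda_k+\xi$.

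The tiles $T_k$ are distinct. Otherwise, two almost orthogonal cut-off eigenfunctions in the same tile would give $\lambda_2(T_k)<E_3$. On the other hand, $\lambda_k\le t_k$ by the min-max principle. Since the $t_k$ are more than $\xi$ apart, it follows by induction on $k$ that
\begin{equation}\label{match}
\lambda_1(T_k)=t_k\quad\text{and}\quad t_k-\xi\le\lambda_k\le t_k\qquad\text{whenever }\lambda_k\le E^*-\xi .
\end{equation}
By Lemma \ref{lcapt} and the local boundedness of subsolutions, $|x_k-z_k|\le C\ell$. So $x_k/L$ is within $o(1)$ of the rescaled center of $T_k$.

Finally, \eqref{match} for $k=1$ and \eqref{cont} give
\[
\Prob(\lambda_1>E)=(1-F(E))^M+o(1),
\]
uniformly for $E\le E^*-\xi$. Thus $\Phi_L(E)=MF(E)+o(1)$ in this range, and $\Phi_L(E^*-\xi)\ge s-o(1)$. With high probability, the points of our process and those of \eqref{tiles} are therefore matched within $o(1)$, as long as their last coordinate is at most $s-1$. Since $s$ is arbitrary, the theorem follows.
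\end{proof}

\begin{thebibliography}{ADFJM}

\bibitem[ADFJM]{ADFJM} D. Arnold, G. David, M. Filoche, D. Jerison, and S. Mayboroda, Localization of eigenfunctions via an effective potential. Comm. Partial Differential Equations 44 (2019), 1186--1216.

\bibitem[BiK]{BiK} M. Biskup and W. K\"onig, Eigenvalue order statistics for random Schr\"odinger operators with doubly-exponential tails. Comm. Math. Phys. 341 (2016), 179--218.

\bibitem[BoK]{BoK} J. Bourgain and C. Kenig, On localization in the continuous Anderson--Bernoulli model in higher dimension. Invent. Math. 161 (2005), 389--426.

\bibitem[Bu]{Bu} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian. Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.

\bibitem[BM]{BM} D. Bucur and D. Mazzoleni, A surgery result for the spectrum of the Dirichlet Laplacian. SIAM J. Math. Anal. 47 (2015), 4451--4466.

\bibitem[DFJM]{DFJM} G. David, M. Filoche, D. Jerison, and S. Mayboroda, A free boundary problem for the localization of eigenfunctions. Ast\'erisque 392 (2017). Numbers refer to the 2014 version, arXiv:1406.6596.

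\bibitem[DFM]{DFM} G. David, M. Filoche, and S. Mayboroda, The landscape law for the integrated density of states. Adv. Math. 390 (2021), 107946.

\bibitem[DSV]{DSV} G. De Philippis, L. Spolaor, and B. Velichkov, Regularity of the free boundary for the two-phase Bernoulli problem. Invent. Math. 225 (2021), 347--394.

\bibitem[DE]{DE} A. Dietlein and A. Elgart, Level spacing and Poisson statistics for continuum random Schr\"odinger operators. J. Eur. Math. Soc. 23 (2021), 1257--1293.

\bibitem[DX]{DX} J. Ding and C. Xu, Localization for random walks among random obstacles in a single Euclidean ball. Comm. Math. Phys. 375 (2020), 949--1001.

\bibitem[DV]{DV} M. Donsker and S. R. S. Varadhan, Asymptotics for the Wiener sausage. Comm. Pure Appl. Math. 28 (1975), 525--565.

\bibitem[FM]{FM} M. Filoche and S. Mayboroda, Universal mechanism for Anderson and weak localization. Proc. Natl. Acad. Sci. USA 109 (2012), 14761--14766.

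\bibitem[FST]{FST} G. Fioravanti, N. Soave, and G. Tortone, Optimal partition and segregation problems driven by torsional rigidity. Preprint, arXiv:2606.25912.

\bibitem[GKl]{GKl} F. Germinet and A. Klein, A comprehensive proof of localization for continuous Anderson models with singular random potentials. J. Eur. Math. Soc. 15 (2013), 53--143.

\bibitem[GKp]{GKp} F. Germinet and F. Klopp, Enhanced Wegner and Minami estimates and eigenvalue statistics of random Anderson models at spectral edges. Ann. Henri Poincar\'e 14 (2013), 1263--1285.

\bibitem[I]{I} J. Imbrie, Localization and eigenvalue statistics for the lattice Anderson model with discrete disorder. Rev. Math. Phys. 33 (2021), 2150024.

\bibitem[Mi]{Mi} N. Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. Comm. Math. Phys. 177 (1996), 709--725.

\bibitem[Sz1]{Sz1} A.-S. Sznitman, \emph{Brownian motion, obstacles and random media}. Springer, Berlin, 1998.

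\bibitem[Sz2]{Sz2} A.-S. Sznitman, On the spectral gap in the Kac--Luttinger model and Bose--Einstein condensation. Stochastic Process. Appl. 166 (2023), 104122.

\bibitem[Vo]{Vo} H. Vogt, $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds. Potential Anal. 51 (2019), 37--47.

\end{thebibliography}
\end{document}
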